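# The Classical Decision Problem for Strategy Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Strategy Logic* (SL) quantifies explicitly over the strategies of agents in concurrent games. Its satisfiability problem is undecidable, while that of its one-goal fragment SL[1G], which contains ATL\*, is decidable. We determine exactly which sets of quantifier prefixes give a decidable logic, allowing arbitrary combinations of temporal goals and arbitrary nesting of sentences. There are three maximal decidable classes:
$$\exists^*\forall^*,\qquad \exists^*\forall\exists^*\cup\exists^*\forall\forall,\qquad \exists^*\forall\exists^*\cup\forall\forall\exists^*.$$
Each has the finite model property and an elementary decision procedure. Every class contained in none of them is undecidable and lacks the finite model property, already for two agents. The last two classes are also exactly the maximal ones that can be added to SL[1G]. The same proof shows that SL[1G] stays decidable when it is extended with Nash equilibria and rational synthesis, and closed under negation and nesting.

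## 1 Introduction

Alternating-time temporal logic ATL\* [AHK02] describes what coalitions can enforce in a multi-agent system, and its satisfiability problem is decidable [Sch08]. Solution concepts such as Nash equilibrium go beyond it, because they compare several plays that share some strategies. Strategy Logic [CHP10, MMV10] expresses such comparisons by turning strategies into quantified variables.

Mogavero, Murano, Perelli, and Vardi [MMPV17] asked what makes ATL\* decidable, and gave two reference points. Satisfiability is 2ExpTime-complete for SL[1G], where each quantifier prefix governs a single play. It is undecidable for SL[BG], where a prefix governs a Boolean combination of goals. Their motivating examples, including Nash equilibrium, lie outside SL[1G]. Pshenitsyn [Psh26] recently showed that SL[BG] is as hard as second-order arithmetic, and raised again the question of where the border of decidability lies.

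For first-order logic, the corresponding question is the *classical decision problem*, which was answered by classifying quantifier prefixes [BGG97]. We give the complete prefix classification for SL. The decidable classes are exactly the subclasses of
$$\mathcal D_1=\exists^*\forall^*,\qquad \mathcal D_2=\exists^*\forall\exists^*\cup\exists^*\forall\forall,\qquad \mathcal D_3=\exists^*\forall\exists^*\cup\forall\forall\exists^*,$$
and these are also exactly the classes with the finite model property (Theorem 5.7).

This border differs from both classical ones. The class $\forall\forall\exists^*$ is undecidable in first-order logic with equality [Gol84], but decidable in SL. The class $\exists\forall\forall\exists$ is decidable in first-order logic without equality, but undecidable in SL. The reason is that SL can test whether two decisions lead to the same *state*, but cannot test whether two *actions* are equal.

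We also classify the extensions of the one-goal fragment. A prefix class can be added to SL[1G] without losing decidability exactly when it lies in $\mathcal D_2$ or $\mathcal D_3$ (Theorem 5.8). Finally, we obtain a decidable logic, closed under negation and nesting, that contains SL[1G] and expresses Nash equilibria for any number of agents with LTL goals (Corollary 5.9).

The positive results are proved in two steps. Automata first reduce satisfiability to a problem about a single round of the game, preserving prefixes and bindings. That problem is second-order, since strategies colour the successor states. We then prove a small model theorem for it. We do not optimize the resulting elementary bounds.

**Related works.** Catta, Galimullin, and Murano [CGM25] found a gap in the $\Sigma^1_1$-hardness proof of [MMPV17]. The exact degree of the problem was then settled in [Psh26]. Satisfiability is known to be decidable over turn-based games and over a fixed set of actions [LM13]. Over all concurrent games, decidable fragments include the flat conjunctive-goal fragment [ABM19], which forbids quantification under temporal operators, and the non-recurrent fragments of SL[1G] [BMP23]. Closest to Corollary 5.9 is the logic of coalitional goal assignments of Enqvist and Goranko [EG22]. It is decidable, closed under negation, and expresses stability notions. However, its goals are conjunctions of ATL-style objectives, and its strategies observe past actions.

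Several of our tools are borrowed. The automata follow Walukiewicz [Wal02] and Kupke and Venema [KV08]. The random construction follows the treatment of the Gödel class by Gurevich and Shelah [GS83]. Finite substitutes for Herbrand universes were developed in [MP15, BM17]. Our uniform sentences are modelled on Maslov's class (see [FKM24]).

**Outline.** Section 2 defines the logic and its fragments. Section 3 proves the undecidability results. Section 4 reduces satisfiability to one round. Section 5 proves the small model theorem and derives the classifications.

## 2 Strategy Logic

### 2.1 Underlying framework

We use the semantics of [MMPV17], with agents $1,\dots,n$ and $n\ge2$.

**Definition 2.1 (Concurrent Game Structures).** A *concurrent game structure* (CGS) $\mathcal G$ consists of countable non-empty sets $\mathrm{Ac}$ of actions and $\mathrm{St}$ of states, an initial state $s_0$, a transition function $\mathsf{tr}:\mathrm{St}\times\mathrm{Ac}^n\to\mathrm{St}$, and a labelling $\mathsf{ap}:\mathrm{St}\to2^{\mathrm{AP}}$. It is *finite* if both $\mathrm{Ac}$ and $\mathrm{St}$ are.

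A *history* is a word $\rho\in\mathrm{St}^+$. We apply $\mathsf{tr}$ and $\mathsf{ap}$ to a history through its last state. A *strategy* is a function from histories to actions. Its values on histories that disregard $\mathsf{tr}$ never matter. Strategies thus see past states but not past actions, and our proofs use this fact.

### 2.2 Syntax and semantics

We write $\exists x$ and $\forall x$ for the strategy quantifiers $\langle\!\langle x\rangle\!\rangle$ and $[\![x]\!]$. A *binding* $\flat$ is an $n$-tuple of variables, possibly with repetitions. After renaming variables apart, we push negations to the atoms and annotate each temporal operator with the binding in force there. This gives the grammar
$$\varphi::=p\mid\neg p\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\mathsf X_\flat\varphi\mid\varphi\,\mathsf U_\flat\,\varphi\mid\varphi\,\mathsf R_\flat\,\varphi\mid\exists x\,\varphi\mid\forall x\,\varphi.$$
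Negation of a compound formula abbreviates its dual.

A formula is evaluated at a history $\rho$, under an assignment $\chi$ of strategies to its free variables. A binding $\flat=(x_1,\dots,x_n)$ determines the histories
$$\rho_0=\rho,\qquad\rho_{i+1}=\rho_i\cdot\mathsf{tr}\big(\rho_i,\chi(x_1)(\rho_i),\dots,\chi(x_n)(\rho_i)\big).$$
The operators annotated with $\flat$ have their LTL meaning along this sequence. A *sentence* has no free variables, and its truth depends only on the last state of $\rho$. A CGS is a *model* of a sentence that holds at $s_0$.

### 2.3 Syntactic fragments

A *matrix* is a quantifier-free formula. A *goal* $\flat\psi$ is the matrix obtained from an LTL formula $\psi$ by annotating all its temporal operators with $\flat$.

**Definition 2.2 (Generated Fragments).** Let $\mathcal F$ be a set of sentences, called *basic*. Then SL[$\mathcal F$] is the least set that contains the literals, is closed under $\wedge$ and $\vee$, and contains every sentence obtained from a basic one by substituting members of SL[$\mathcal F$] for unnegated occurrences of atoms.

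We use three kinds of basic sentences, and write $+$ for union.

- **One-goal sentences** (1G) have the form $\wp\,\flat\psi$, where the prefix $\wp$ quantifies exactly the variables of $\flat$.
- A **prefix class** $\mathcal P$ is a set of words over $\{\exists,\forall\}$ closed under deleting letters. Its basic sentences are all $\wp\,\psi$ such that $\psi$ is a matrix and the quantifiers of $\wp$ spell a word of $\mathcal P$. Expressions such as $\mathcal D_1,\mathcal D_2,\mathcal D_3$ denote their closures under deletion.
- **Uniform sentences** (Un) have the form $\exists\bar c\,\bigwedge_j\forall\bar x_j\exists\bar z_j\,\psi_j$. Each $\psi_j$ is a matrix in which every binding with no variable of $\bar z_j$ contains either all or none of the variables $\bar x_j$.

As in the classical decision problem, prefixes are read after negations have been pushed inward. Our positive results allow arbitrary matrices, in which agents may be rebound along a play. Our negative results use only Boolean combinations of goals.

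**Example 2.3 (Equilibria).** Let $\flat=(x_1,\dots,x_n)$, and let $\flat_i$ be $\flat$ with $y$ in place of $x_i$. Suppose agent $i$ has goal $\psi_i$. Some Nash equilibrium satisfies $\psi_0$ iff
$$\exists x_1\cdots\exists x_n\forall y\,\Big(\flat\psi_0\wedge\bigwedge_{i}(\flat_i\psi_i\to\flat\psi_i)\Big).\tag{NE}$$
Agent 1 can make all equilibria of the other agents satisfy $\psi_0$, which is non-cooperative rational synthesis, iff
$$\exists x_1\forall x_2\cdots\forall x_n\exists y\,\Big(\flat\psi_0\vee\bigvee_{i\ge2}(\flat_i\psi_i\wedge\neg\flat\psi_i)\Big).\tag{RS}$$
Cooperative rational synthesis is the case of (NE) in which $\psi_1$ is trivial. The sentence (NE), its negation, and (RS) are all uniform.

## 3 Hardness results

A domino system is a finite set of tile types with horizontal and vertical matching relations $M_h$ and $M_v$. It tiles $\mathbb N^2$ iff it tiles $\mathbb Z^2$, and this property is $\Pi^0_1$-complete [Ber66].

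**Theorem 3.1 (Three Obstructions).** Suppose that $\mathcal P$ includes one of the sets
$$\{\forall\exists\forall\},\qquad\{\forall\exists,\ \forall\forall\forall\},\qquad\{\exists\forall\forall,\ \forall\forall\exists\}.$$
Then satisfiability for SL[$\mathcal P$] is $\Pi^0_1$-hard and the finite model property fails, already for Boolean-goal sentences whose only temporal operator is $\mathsf X$. In the second case, the $\forall\exists$ sentences can be taken to be one-goal.

We give three reductions from tiling. The failure of the finite model property follows from them. Indeed, model checking on finite CGSs is decidable [MMPV14], so otherwise tileability would be recursively enumerable.

Throughout this section, $[u,v]$ is the binding $(u,v,\dots,v)$, and $\tau(a,b)=\mathsf{tr}(s_0,a,b,\dots,b)$.

### 3.1 First-order obstructions

Read a binary atom $e(u,v)$ as $[u,v]\mathsf Xe$, and a unary atom $e(u)$ as $[u,u]\mathsf Xe$. These formulas depend only on the actions chosen at $s_0$. Every countable structure with unary and binary relations arises in this way, by giving each pair of actions its own successor state. So equality-free first-order sentences translate into equisatisfiable SL sentences with the same quantifiers. The first two reductions are therefore classical [BGG97], and we recall them briefly.

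For $\forall\exists\forall$, use a binary predicate for each tile type. State that $\forall x\exists y\forall z$, the pair $(x,z)$ has exactly one type, the types of $(x,z)$ and $(y,z)$ are related by $M_h$, and those of $(z,x)$ and $(z,y)$ are related by $M_v$. A tiling gives a model on $\mathbb N$. Conversely, if $a_{i+1}$ is a witness for $a_i$, then the types of the pairs $(a_i,a_j)$ form a tiling.

For the other two cases, let $\mathrm{Grid}(H,V)$ state the following: $\forall x\exists y\,H(x,y)$; $\forall x\exists y\,V(x,y)$; every element has exactly one tile type; and $H$ and $V$ respect $M_h$ and $M_v$. Suppose a model of it also satisfies
$$H(x,y)\wedge V(x,x')\wedge V(y,y')\to H(x',y').\tag{$\dagger$}$$
Choose an infinite $H$-path, and an infinite $V$-path from each of its elements. By $(\dagger)$, all rows are $H$-paths, so we obtain a tiling.

Property $(\dagger)$ follows from the two $\forall\forall\forall$ axioms
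$$H(x,y)\wedge V(y,z)\to D(x,z),\qquad V(x,y)\wedge D(x,z)\to H(y,z).$$
Both hold in the standard grid, with $D$ the diagonal step. This proves the second case.

### 3.2 A strategic obstruction

The third case has no counterpart in equality-free first-order logic. We use the second move of a strategy to compare states, as in [Psh26]. We combine this with a decomposition of the grid into coloured squares, a device familiar from two-variable logic with equivalence relations.

**Grid specification.** Take a unary predicate $\mathrm{Pt}$ of *points*, and unary predicates giving each point exactly one colour $\gamma(x)\in\mathbb Z_2^2$. For each $k\in\mathbb Z_2^2$, take a unary predicate $Z_k$ and an atom $r_k$. With $e_1,e_2$ the unit vectors, put
$$R_k(x,y):=\mathrm{Pt}(x)\wedge\mathrm{Pt}(y)\wedge[x,y]\mathsf Xr_k,$$
$$H(x,y):=\bigvee_k\big(\gamma(x)=k\wedge\gamma(y)=k+e_1\wedge R_k(x,y)\big).$$
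Define $V$ in the same way with $e_2$. Require that a point exists and that $\mathrm{Grid}(H,V)$ holds on the points. Require also, for all points $x,y$ with $\gamma(x)=k$,
$$\gamma(y)=k+e_1\to\big(R_k(x,y)\leftrightarrow R_{k+e_2}(y,x)\big),\tag{1}$$
$$\gamma(y)=k+e_2\to\big(R_k(x,y)\leftrightarrow R_{k+e_1}(y,x)\big).\tag{2}$$

**State comparison.** Take two more atoms $p,q$. Add the sentence
$$\forall x\forall y\,[x,y]\mathsf X\Big(\exists u\forall v\,[u,v]\mathsf Xp\ \wedge\ \exists u\forall v\,[u,v]\mathsf X\neg p\ \wedge\ \forall u\forall v\,\big([u,v]\mathsf Xp\leftrightarrow[v,u]\mathsf Xq\big)\Big),\tag{3}$$
and, for each $k$, the sentences
$$\begin{aligned}\exists c\forall x\forall y\ \Big(&\big(R_k(x,y)\vee Z_k(y)\to([x,y]\mathsf{XX}p\leftrightarrow[x,c]\mathsf{XX}p)\big)\\ \wedge\ &\big(R_k(x,y)\vee Z_k(x)\to([x,y]\mathsf{XX}q\leftrightarrow[c,y]\mathsf{XX}q)\big)\Big),\end{aligned}\tag{4}$$
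$$\forall x\forall y\exists z\,\big(\mathrm{Pt}(x)\wedge\mathrm{Pt}(y)\wedge\neg R_k(x,y)\to Z_k(z)\wedge[x,z]\mathsf{XX}q\wedge[z,y]\mathsf{XX}\neg p\big).\tag{5}$$
Let $\varphi^{dom}$ be the conjunction of all these requirements. Each of its prefixes is a subword of $\exists\forall\forall$ or of $\forall\forall\exists$.

**Lemma 3.2 (Rectangles).** In every model of $\varphi^{dom}$, for each $k$, there are maps $f,g:\mathrm{Ac}\to\mathrm{St}$ such that two points $a,b$ satisfy $R_k(a,b)$ iff $f(a)=g(b)$.

*Proof.* Let $c_0$ be the first action of the witness in (4). Put $f(a)=\tau(a,c_0)$ and $g(b)=\tau(c_0,b)$. By (3), at every state $\tau(a,b)$, the first component of $[u,v]$ can force either truth value of $p$ at the next step. The second component can do the same for $q$.

Suppose $R_k(a,b)$ or $Z_k(b)$. If $\tau(a,b)\ne f(a)$, let $x$ start with $a$, force $p$ from the first of these states, and force $\neg p$ from the second. With $y$ starting with $b$, this violates (4). Hence $\tau(a,b)=f(a)$. Symmetrically, $R_k(a,b)$ or $Z_k(a)$ implies $\tau(a,b)=g(b)$. In particular, $R_k(a,b)$ implies $f(a)=g(b)$.

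Conversely, suppose that $f(a)=g(b)=s$ and that $R_k(a,b)$ fails. Let $x$ and $y$ start with $a$ and $b$, and let both play the same action at $s_0s$. Take $z$ from (5). Since $Z_k(z)$ holds, the plays of $[x,z]$ and $[z,y]$ both move to $s$. By the last conjunct of (3), the first then reaches $q$ iff the second reaches $p$. This contradicts (5). ∎

**Lemma 3.3 (Construction Correctness).** The sentence $\varphi^{dom}$ is satisfiable iff the domino system has a tiling.

*Proof.* Given a model, we verify $(\dagger)$. Assume its premises, and let $\gamma(x)=k$. Then $R_k(x,y)$ and $R_k(x,x')$ hold, and (2) gives $R_k(y',y)$. By Lemma 3.2,
$$f(y')=g(y)=f(x)=g(x'),$$
so $R_k(y',x')$. Since $\gamma(x')=k+e_2$, axiom (1) gives $H(x',y')$.

Conversely, take a tiling of $\mathbb Z^2$. The actions are the points of $\mathbb Z^2$, coloured by their residues modulo 2, and four further actions $c_k$. Transitions depend only on the first two agents. For $u\in\mathbb Z^2$, let
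$$B_u=\{u,\ u+e_1+e_2\}\times\{u+e_1,\ u+e_2\}.$$
These sets are pairwise disjoint. Among the $u$ of a fixed colour, the left factors are pairwise disjoint, and so are the right factors. Define the successors of $s_0$ as follows.

- Each $\tau(a,a)$ is a separate state. It carries $\mathrm{Pt}$, the colour, and the tile of $a$ if $a$ is a point. It carries $Z_k$ if $a=c_k$.
- For each $u$ of colour $k$, there is a state $s_u$ labelled $r_k$. For $(a,b)\in B_u$, put $\tau(a,b)=\tau(a,c_k)=\tau(c_k,b)=s_u$.
- Every remaining pair $(a,b)$ leads to an unlabelled state $\bot_1$ if $a$ is a point, and to another one $\bot_2$ otherwise.

Fix a non-constant map from actions to bits. From each successor of $s_0$, move to one of four sinks, where $p$ is the bit of agent 1 and $q$ is the bit of agent 2.

Here $H$ and $V$ are the standard grid relations, and (1), (2), and (3) hold. In (4), let $c$ start with $c_k$. Whenever a premise holds, the two plays being compared enter the same state, so the equivalence holds. In (5), let $z$ start with $c_k$. For points $a,b$ with $\neg R_k(a,b)$, we have $\tau(a,c_k)\neq\tau(c_k,b)$. So $z$ can play bit 1 at the first state and bit 0 at the second. ∎

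This completes the proof of Theorem 3.1.

## 4 What makes a fragment decidable?

We now turn to the four fragments
$$\mathrm{SL}[\mathcal D_1],\qquad\mathrm{SL}[\mathrm{1G}+\mathrm{Un}],\qquad\mathrm{SL}[\mathrm{1G}+\mathcal D_2],\qquad\mathrm{SL}[\mathrm{1G}+\mathcal D_3].\tag{6}$$
We show that it is enough to find small models for a single round of the game.

We use two standard facts [Zie98, GTW02]. First, parity games with finitely many priorities are positionally determined, on arbitrary arenas. Second, Büchi word automata and LTL formulas have equivalent deterministic parity automata, of exponential and doubly exponential size respectively.

### 4.1 Local formulas and automata

**Definition 4.1 (Local Formulas).** A *local structure* consists of countable non-empty sets $A$ and $S$, and a map $\tau:A^n\to S$. *Local formulas* have action variables, ranging over $A$, and *colouring* variables. Each colouring variable ranges over the maps from $S$ to a specified finite non-empty set of colours. The atom $P(\flat)=i$ says that the state $\tau(\flat)$ has colour $i$ under $P$. Formulas are closed under Boolean connectives and both kinds of quantifier.

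We treat two-valued colourings as subsets of $S$, and write $P(\flat)$ for membership. The size of a formula includes its numbers of colours. Truth is unaffected by duplicating actions, or by adding states outside the range of $\tau$. A history $\rho$ of a CGS determines the local structure $\mathcal M_\rho=(\mathrm{Ac},\mathrm{St},\mathsf{tr}(\rho,\cdot))$.

**Definition 4.2 (Automata).** An *automaton* has a finite set $Q$ of states with priorities, an initial state $q_0$, and a local formula $\delta(q,\sigma)$ for each $q\in Q$ and $\sigma\subseteq\mathrm{AP}$. The free colourings of these formulas are the elements of $Q$, used as set variables and occurring only positively.

Acceptance of $(\mathcal G,\chi,\rho_0)$ is defined by a parity game starting at $(\rho_0,q_0)$. At position $(\rho,q)$, Eve chooses a *marking* $E\subseteq\mathrm{St}\times Q$ that makes $\delta(q,\mathsf{ap}(\rho))$ true in $\mathcal M_\rho$. Here $q'$ denotes the set $\{s:(s,q')\in E\}$, and a free action variable $x$ denotes $\chi(x)(\rho)$. Adam then picks $(s,q')\in E$, and the game continues from $(\rho s,q')$. A player who cannot move loses. The automaton *accepts* if Eve wins.

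The *dual* automaton has transitions $\neg\delta(q,\sigma)[\neg q'/q']_{q'\in Q}$, and all its priorities are increased by one.

**Lemma 4.3 (Complementation).** The dual of an automaton accepts exactly the inputs that the automaton rejects.

*Proof.* By monotonicity, a marking satisfies the dual transition iff it meets every marking that satisfies the original one. If Eve won both games, her two strategies would thus have a common infinite play, which is impossible. If Adam wins the original game, fix a positional winning strategy for him. Eve wins the dual game by marking, at each position, all the answers that this strategy can give there. ∎

Given an automaton, let $\mathcal W$ be a deterministic parity word automaton, of exponential size, over the alphabet $2^{Q\times Q}$. It accepts $R_1R_2\cdots$ iff every infinite path $q_0\,R_1\,q_1\,R_2\cdots$ satisfies the parity condition. Write $d\cdot R$ for its transitions. We may assume that each state $d$ records the set $Q_d$ of endpoints of the paths from $q_0$ through the word read so far.

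Let $P$ be a colouring with values in $2^{Q\times Q}$, and put
$$\Theta(d,\sigma):=\bigwedge_{q\in Q_d}\delta(q,\sigma)\big[\,q'(\flat):=\big((q,q')\in P(\flat)\big)\,\big].$$
A *run* assigns a colouring $P_\rho$ to each extension $\rho$ of $\rho_0$. It determines states $d_\rho$, where $d_{\rho_0}$ is initial and $d_{\rho s}=d_\rho\cdot P_\rho(s)$. We require that $P_\rho$ satisfies $\Theta(d_\rho,\mathsf{ap}(\rho))$ in $\mathcal M_\rho$, and that $\mathcal W$ accepts along every branch.

**Lemma 4.4 (Runs).** An automaton accepts an input iff it has a run on it.

*Proof.* Given a positional winning strategy, put $(q,q')$ in $P_\rho(s)$ iff $q\in Q_{d_\rho}$ and Eve marks $(s,q')$ at $(\rho,q)$. The paths through these relations are then plays of her strategy. Conversely, given a run, Eve wins by marking at $(\rho,q)$ the pairs $(s,q')$ with $(q,q')\in P_\rho(s)$. ∎

The usual projection construction adds a universal condition on all successors, and this would spoil the quantifier prefix. The following version avoids that condition.

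**Lemma 4.5 (Projection).** Let $\Theta^*(d,\sigma)$ result from $\Theta(d,\sigma)$ by replacing each test $(q,q')\in P(\flat)$ with
$$\bigvee_{R\ni(q,q')}\big(P(\flat)=R\ \wedge\ (d\cdot R)(\flat)\big).$$
Consider the automaton with the states and priorities of $\mathcal W$ and transitions $\exists\bar x\exists P\,\Theta^*(d,\sigma)$. It accepts iff the original automaton accepts for some assignment of strategies to $\bar x$.

*Proof.* Given strategies for $\bar x$ and a run, Eve wins by marking the pairs $(s,d_{\rho s})$ at $(\rho,d_\rho)$.

Conversely, fix a winning strategy for Eve in the new automaton, and proceed top-down. Suppose $(\rho,d_\rho)$ has been reached under this strategy. Her move comes with witnesses for $\bar x$ and $P$. Use the former as the values of the strategies at $\rho$. Put $P_\rho(s)=P(s)$ if she marks $(s,d_\rho\cdot P(s))$. Otherwise put $P_\rho(s)=\emptyset$, and use $\emptyset$ and arbitrary actions from $\rho s$ onwards.

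By the definition of $\Theta^*$, the colouring $P_\rho$ satisfies $\Theta$. Each branch either is a play of Eve's strategy or contains the letter $\emptyset$. In both cases $\mathcal W$ accepts it, so we have a run. ∎

### 4.2 From sentences to automata

A *clause* is a local formula $\forall\bar x\forall P\,\exists\bar z\exists T\,\theta$, where $\theta$ is quantifier-free and any of the quantifiers may be absent. A *local one-goal sentence* is a formula $\wp\,\theta$, where $\theta$ is quantifier-free with a single binding, and $\wp$ quantifies exactly the variables of that binding.

**Lemma 4.6 (Sentence Automata).** The following sentences have equivalent automata, computable in elementary time.

1. One-goal sentences. All transitions are local one-goal sentences.
2. Sentences $\exists\bar c\bigwedge_j\forall\bar x_j\exists\bar z_j\,\psi_j$, where the $\psi_j$ are matrices. Each transition is a conjunction of clauses, preceded by $\exists\bar c$ and an existential colouring quantifier. Each clause uses the action quantifiers and the bindings of one conjunct $j$. An empty quantifier block contributes no colouring quantifier.

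*Proof.* (1) For $\wp\,\flat\psi$, take a deterministic parity word automaton for $\psi$, and put $\delta(q,\sigma)=\wp\,(q\cdot\sigma)(\flat)$. If Eve wins, she can do so using only the state $q\cdot\sigma$ in each marking. Each history is then reached by at most one play. Her move there provides Skolem functions for $\wp$ over actions. Applying these functions history by history gives Skolem functions over strategies. Every resulting play of $\flat$ follows her strategy, and so satisfies $\psi$.

If Eve loses, the dual automaton accepts. It has the same form, so the same argument proves the negation of the sentence. This is the behavioural property of SL[1G] from [MMPV14].

(2) For a matrix, use the usual alternating automaton whose states are the subformulas. Literals are evaluated on $\sigma$, and $\delta$ commutes with $\wedge$ and $\vee$. Moreover,
$$\delta(\mathsf X_\flat\psi,\sigma)=\psi(\flat),\qquad\delta(\psi\,\mathsf U_\flat\psi',\sigma)=\delta(\psi',\sigma)\vee\big(\delta(\psi,\sigma)\wedge(\psi\,\mathsf U_\flat\psi')(\flat)\big),$$
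and dually for $\mathsf R_\flat$. Only the $\mathsf U$-states have odd priority. These transitions are quantifier-free.

Lemma 4.5, applied to $\bar z_j$, gives transitions $\exists\bar z_j\exists T\,\theta$. Dualizing, projecting $\bar x_j$, and dualizing again gives transitions $\forall\bar x_j\forall P\bigvee_q\exists\bar z_j\exists T\,\theta_q$. These are equivalent to clauses, since $\exists$ distributes over $\vee$. For the conjunction over $j$, take a disjoint union with a new initial state that conjoins the initial transitions. Finally, project $\bar c$. Empty blocks are skipped. No step introduces a new binding, and at most three projections are nested. ∎

Let $\varphi$ belong to one of the fragments (6). Working from the inside out, name each instance of a basic sentence by a fresh atom $p_j$. Then $\varphi$ becomes a propositional formula $\varphi_0$, and each $p_j$ stands for a basic sentence $\beta_j$. The new atoms occur only unnegated.

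Let $\mathcal A_\varphi$ be the disjoint union of the automata for the $\beta_j$, whose initial states we call $q_j$, together with two more states. The first is $\mathit{all}$, which has even priority and transitions
$$\delta(\mathit{all},\sigma)=\forall y_1\cdots\forall y_n\,\mathit{all}(y_1,\dots,y_n)\ \wedge\bigwedge_{p_j\in\sigma}\delta(q_j,\sigma).$$
The second is the initial state. Its transition is $\delta(\mathit{all},\sigma)$ if $\sigma\models\varphi_0$, and false otherwise.

A model of $\varphi$ is accepted by $\mathcal A_\varphi$ once each $p_j$ labels the states where the sentence it names holds. Conversely, in an accepted CGS, $p_j$ implies $\beta_j$ at every reachable state. By induction on nesting and monotonicity, $p_j$ then implies the sentence it names. So every accepted CGS is a model of $\varphi$.

### 4.3 Reduction to one round

**Theorem 4.7 (Transfer).** Fix one of the fragments (6). Suppose there is an elementary bound $b=b(|\varphi|)$ with the following property. Every model of a formula $\Theta(d,\sigma)$ of $\mathcal A_\varphi$ can be replaced by one with $|A|,|S|\le b$, in which $P$ takes no new values. Then the fragment has the finite model property and is decidable in elementary time.

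*Proof.* Consider the following finite parity game on the states of $\mathcal W$. At $d$, Eve chooses $\sigma$ and a set $U$ of relations such that $\Theta(d,\sigma)$ has a model in which $P$ takes values in $U$. Adam picks $R\in U$, and the game moves to $d\cdot R$. By hypothesis, the legal moves can be found by searching the models of size at most $b$. The game can therefore be solved in elementary time.

If $\varphi$ is satisfiable, take a run of $\mathcal A_\varphi$. Eve wins by following a history $\rho$ and choosing $\mathsf{ap}(\rho)$ and the range of $P_\rho$. When Adam picks $R$, she extends $\rho$ by a state of colour $R$.

Conversely, suppose Eve wins. Take a positional winning strategy $(\sigma_d,U_d)$ on her winning region. Take witnessing models $(A_d,S_d,\tau_d,P_d)$ with $S_d\subseteq\{1,\dots,b\}$. By duplicating actions, assume $A_d=\{1,\dots,b\}$. Build a finite CGS whose states are the pairs $(d,i)$ with $d$ winning and $1\le i\le b$. Put $\mathsf{ap}(d,i)=\sigma_d$ and
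$$\mathsf{tr}((d,i),\bar a)=(d\cdot P_d(j),\,j),\qquad\text{where }j=\tau_d(\bar a).$$
The initial state is $(d,1)$, with $d$ the initial state of $\mathcal W$.

From $(d,i)$, give each state $(d\cdot P_d(j),j)$ the colour $P_d(j)$. Use the colour $\emptyset$ on all other states and below them. This is a run of $\mathcal A_\varphi$, so the CGS is a model of $\varphi$. ∎

## 5 Decidability of the maximal fragments

### 5.1 Bounded model property

We now allow a finite set $C$ of action constants in the bindings of clauses. The *label* of a state is the tuple of its values under the free colourings. A clause $\forall\bar x\forall P\exists\bar z\exists T\,\theta$ is *uniform* if each of its bindings with no variable of $\bar z$ contains all or none of the variables $\bar x$.

**Theorem 5.1 (Bounded Local Models).** Let $\Theta$ be a conjunction of constant-free local one-goal sentences and of clauses without free action variables. Assume one of the following.

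- **(I)** Every clause is uniform.
- **(II)** Every clause has $|\bar x|\le1$, or has $|\bar x|=2$ and no existential quantifier.
- **(III)** Every clause has $|\bar x|\le1$, or has $|\bar x|=2$ and no constant.

If $\Theta$ has a model $\mathcal M$, then it has a model of size elementary in $|\Theta|$ that uses only labels occurring in $\mathcal M$.

*Proof idea.* Outside a bounded *kernel*, states with the same label can be treated as interchangeable. We keep enough of them that every colouring has a large monochromatic set. The new actions form a finite algebra, whose operations witness the one-goal sentences. Each small set of new actions can be mapped back to $\mathcal M$. We define transitions by copying at random along such maps, and the clauses then have witnesses with positive probability.

Write $\mathcal M=(A,S,\tau)$. Refine the labels so that they record whether a state has the form $\tau(a,\dots,a)$. Let $r\ge n$ bound the number of action variables in any clause, and let $\kappa$ bound the number of colours of any quantified colouring. Put $m=(|C|+r)^n$.

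Skolemize the one-goal sentences. This gives a finite set $F$ of function symbols of arity at most $n$, interpreted in $A$. An *origin* $o$ is either the word *free* or an expression $f(\bar c)$, with $f\in F$ and $\bar c$ a tuple of constants. Put $A_{\mathit{free}}=A$ and $A_{f(\bar c)}=\{f^{\mathcal M}(\bar c^{\mathcal M})\}$.

The *profile* of $a\in A$ is the map $\tau_a:(C\cup\{*\})^n\to S$ obtained from $\tau$ by reading $*$ as $a$.

**Bounding the states.** The next lemma is a dimension argument, in the style of Lovász's method for representative families [Lov77].

**Lemma 5.2 (Kernel).** There is a set $K\subseteq S$ of elementary size with the following properties. Here $\Gamma$ is the group of label-preserving permutations of $S$ that fix $K$ pointwise.

1. $K$ contains all states $\tau(\bar c)$, and the range of $\tau_a$ whenever $a\in A_o$ and $o$ is not free.
2. Let $a\in A_o$, $b\in A_{o'}$, and $\pi,\pi'\in\Gamma$. There are $a'\in A_o$, $b'\in A_{o'}$, and a label-preserving map $\eta:S\to S$ such that $\eta\tau_{a'}=\pi\tau_a$ and $\eta\tau_{b'}=\pi'\tau_b$.

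*Proof.* Identify $S$ with a subset of $\mathbb Q$, so that profiles become vectors of length at most $m$. For each origin $o$, divide the profiles of the actions in $A_o$ into families according to the labels of their coordinates.

Map each profile to the vector of its monomials of degree at most $2m^2$. In each family, choose a *basis* of at most $(2m^2+1)^m$ profiles whose images span the images of the whole family. A polynomial of degree at most $2m^2$ that vanishes on the basis then vanishes on the family. Let $K$ consist of all coordinates of all basis profiles. Item 1 holds because non-empty families have non-empty bases.

For item 2, let $\mathcal T$ and $\mathcal T'$ be the families of $\tau_a$ and $\tau_b$, for the origins $o$ and $o'$. Let $\lambda(\xi,\zeta)$ be the disjunction of all equalities between coordinates of $(\xi,\zeta)$ that fail at $(\pi\tau_a,\pi'\tau_b)$. Suppose some pair $(\tau_{a'},\tau_{b'})\in\mathcal T\times\mathcal T'$ falsifies $\lambda$. Then the coordinatewise map from this pair to $(\pi\tau_a,\pi'\tau_b)$ is well defined and preserves labels. Extending it by the identity gives $\eta$.

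Otherwise, $\lambda$ holds throughout $\mathcal T\times\mathcal T'$. Put $w=\pi^{-1}\pi'\tau_b$. Each basis profile $\beta$ of $\mathcal T$ satisfies $\lambda(\beta,\tau_b)$ and is fixed by $\pi^{-1}\pi'$. Hence it satisfies $\lambda(\beta,w)$. Now $\lambda(\xi,w)$ says that a product of at most $2m^2$ differences vanishes. So it holds on all of $\mathcal T$, and in particular at $\tau_a$. Applying $\pi$ gives $\lambda(\pi\tau_a,\pi'\tau_b)$, contrary to the definition of $\lambda$. ∎

Let $S'$ consist of $K$ and of $(\kappa+1)m$ states from each label class of $S\setminus K$. If a class is smaller than that, take all of it.

**Lemma 5.3 (Moving States).** Let $U\subseteq S'$ with $|U|\le m$, and let $P'$ colour $S'$ with at most $\kappa$ colours. There is a colouring $P$ of $S$ with the following property. For every $W\subseteq S$ with $|W|\le m$, some $\pi\in\Gamma$ fixes $U$ pointwise, maps $W$ into $S'$, and satisfies $P'(\pi w)=P(w)$ for all $w\in W$.

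*Proof.* On $K\cup U$, and on the label classes contained in $S'$, let $P=P'$ and let $\pi$ be the identity. Any other class $L$ of $S\setminus K$ has at least $\kappa m$ elements in $S'\setminus U$. Some $m$ of them have the same colour under $P'$. Let $P$ give that colour to all of $L\setminus U$. Given $W$, permute $L\setminus U$ so that its intersection with $W$ lands among those $m$ elements. ∎

When colours are irrelevant, we use this lemma just to move $W$ into $S'$ while fixing $U$.

**Bounding the actions.** A *type* is a pair $(o,\pi\tau_a)$, where $a\in A_o$, $\pi\in\Gamma$, and $\pi\tau_a$ takes values in $S'$. There are elementarily many types. By Lemma 5.3, every origin has one.

Let $t=(o,\pi\tau_a)$ be a type, let $f\in F$, and let $\bar b$ be an argument tuple for $f$ over $C\cup\{*\}$ that contains $*$. Put $a'=f^{\mathcal M}(\bar b[a/*])$. By Lemma 5.3, we may change $\pi$ outside the range of $\tau_a$ so that it maps into $S'$ all values of $\tau$ on tuples formed from $a$, $a'$, and the constants. Fix such a choice of $a,a',\pi$. We call $(\mathit{free},\pi\tau_{a'})$ the *child type* of $(t,f,\bar b)$.

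Let $N$ be an integer, to be chosen later. Take $N$ *generators* of each type of free origin. Consider the terms built from the generators and the constants using $F$. A term $f(\bar u)$ receives a type as follows.

- If all its arguments are constants, it receives a fixed type of origin $f(\bar u)$.
- Otherwise, if all its non-constant arguments have the same type $t$, it receives the child type of $(t,f,\bar b)$. Here $\bar b$ results from $\bar u$ by replacing those arguments with $*$.
- In all other cases, it receives a fixed type of free origin.

Each term also has a *counter*. This is a map from the non-empty words over $\{1,\dots,n\}$ of length at most $r$ to $\mathbb Z_{r+1}$. It is zero for constants and generators. For compound terms,
$$\mathrm{cnt}(f(u_1,\dots,u_k))(iw)=\begin{cases}\mathrm{cnt}(u_i)(wi)+1&\text{if }i\le k,\\0&\text{otherwise.}\end{cases}$$
The *signature* of a term consists of its head symbol, its counter, and its type if it is not a constant. Constants and generators are their own head symbols. The signature of $f(\bar u)$ is determined by $f$ and the signatures of $\bar u$.

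Put $u\approx_0v$ if $u$ and $v$ have the same signature. Put $u\approx_{j+1}v$ if, in addition, their corresponding immediate subterms are related by $\approx_j$. These relations form a decreasing chain of congruences.

Let $A'$ be the quotient of the term algebra by $\approx_r$. Constants and generators form singleton classes. An element of $A'$ is determined by a tree of at most $n^{r+1}$ signatures. Hence $|A'|\le(\nu N)^{n^{r+1}}$, for an elementary number $\nu$ independent of $N$.

Let $X\subseteq A'\setminus C$. An *equation in $X$* is a true equality $x=f(\bar b)$, with $x\in X$ and $\bar b$ over $C\cup X$. A *shadow* of $X$ is a map $h:C\cup X\to A$ that interprets the constants as in $\mathcal M$ and preserves all equations in $X$.

**Lemma 5.4 (Shadows).** If $|X|\le r$, then $X$ has a shadow. Moreover, the graph that links the left side of each equation in $X$ to its arguments is acyclic.

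*Proof.* Assume $X\neq\emptyset$. The $r+1$ relations $\approx_0,\dots,\approx_r$ induce successively finer partitions of $X$. So $\approx_j$ and $\approx_{j+1}$ coincide on $C\cup X$ for some $j<r$. Call this common relation $\sim$.

If $x=f(\bar b)$ and $x'=f'(\bar b')$ are equations with $x\sim x'$, then $f=f'$ and $\bar b\sim\bar b'$. Each $\sim$-class therefore has at most one defining equation, up to $\sim$.

Suppose these equations contain a cycle of classes, of length $k\le r$, through the argument positions $w=i_1\cdots i_k$. Counters are constant on classes. Going once around the cycle gives $\mathrm{cnt}(x)(w)=\mathrm{cnt}(x)(w)+k$ in $\mathbb Z_{r+1}$, which is impossible.

We can thus define $h$ on classes by recursion, choosing it arbitrarily on the classes in $X$ that have no equation. ∎

**Defining the transitions.** Let $|X|\le r$. A *copy* on $X$ is a map $\Delta:(C\cup X)^n\to S'$ of the form $\pi\circ\tau\circ h$, where $h$ is a shadow of $X$ and $\pi\in\Gamma$. Copies exist by Lemmas 5.3 and 5.4. A copy restricts to a copy on every subset of $X$.

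The *support* of a tuple in $(A')^n$ is the set of its non-constant entries. The *block* of $X$ is the set of tuples with support $X$. We define $\tau':(A')^n\to S'$ block by block.

On the block of $\emptyset$, let $\tau'$ agree with $\tau$. On the block of $\{x\}$, use the profile in the type $(o,\pi\tau_a)$ of $x$. By acyclicity, an equation in $\{x\}$ has only constant arguments, and its right side is then the origin $o$. So $x\mapsto a$ is a shadow, and
$$\tau'\text{ restricted to }(C\cup X)^n\text{ is a copy whenever }|X|\le1.\tag{7}$$

For $2\le|X|\le r$, a map from the block of $X$ to $S'$ is called *admissible* under the following conditions.

- If $|X|\ge3$, or in case (I), it must be the restriction of a copy on $X$.
- If $|X|=2$ in case (II), it must combine with the smaller blocks into a map $\eta\circ\tau\circ h$ on $(C\cup X)^n$. Here $h$ is a shadow and $\eta:S\to S$ preserves labels.
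- If $|X|=2$ in case (III), it must be the restriction of a copy on $X$ that agrees with $\tau'$ on the two tuples $(x,\dots,x)$ with $x\in X$.

In all cases, a copy that agrees with $\tau'$ on the singleton blocks gives an admissible map.

**Lemma 5.5 (Admissibility).** Every such block has an admissible map.

*Proof.* Only sets $X=\{x,y\}$ in cases (II) and (III) need an argument.

Suppose first that some equation in $X$ has a non-constant argument. By acyclicity, we may write it as $y=f(\bar b[x/*])$, with $\bar b$ over $C\cup\{*\}$. Then $y$ has the child type of $(t,f,\bar b)$, where $t$ is the type of $x$. Take the $a,a',\pi$ fixed in the definition of that child type, and put $h(x)=a$ and $h(y)=a'$.

Any equation for $y$ has the same head and the same constants in the same positions. Its other arguments must be $x$, so it is the equation above. By acyclicity, any equation for $x$ has constant arguments, and so expresses the origin of $t$. Hence $h$ is a shadow. The copy $\pi\tau h$ agrees with both singleton blocks, as required.

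Suppose now that all equations in $X$ have constant arguments. Let $o,o'$ be the origins of $x,y$. Any choice of $h(x)\in A_o$ and $h(y)\in A_{o'}$ is then a shadow.

In case (II), Lemma 5.2 provides such an $h$ and a map $\eta$ that match both types. Outside the ranges of the two profiles, redefine $\eta$ to take values in $S'$, still preserving labels.

In case (III), choose $h(x)\in A_o$ with $\tau(h(x),\dots,h(x))=\tau'(x,\dots,x)$. If $o$ is free, this is possible because $\Gamma$ preserves the set of states of the form $\tau(a,\dots,a)$. Otherwise, it is possible because $\Gamma$ fixes the profile. Choose $h(y)$ in the same way. Lemma 5.3 now gives a copy that leaves these two states fixed. ∎

*Proof of Theorem 5.1.* For each $X$ with $2\le|X|\le r$, choose an admissible map on its block, uniformly and independently. This defines a random structure $\mathcal M'=(A',S',\tau')$, with labels inherited from $\mathcal M$.

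*The one-goal sentences always hold.* Use the operations of $A'$ as Skolem functions. Let $\bar a$ be an instance of the Skolemized binding, with support $X$. By construction, $\tau'(\bar a)$ has the same label as $\tau(h(\bar a))$, for some shadow $h$ of $X$. All quantified variables occur in the binding, so the Skolem equations of this instance are equations in $X$. Hence $h(\bar a)$ is an instance of the same Skolemized binding in $\mathcal M$, and the label is as required.

*In case (II), the clauses with two universal variables always hold.* Let $X$ be the set of non-constant values given to these variables. On $(C\cup X)^n$ we have $\tau'=\eta\tau h$, by (7) or by admissibility. Given a colouring $P'$ of $S'$, extend it arbitrarily to $S$. Apply the clause in $\mathcal M$ to the colouring $P'\circ\eta$ and to the $h$-images of the two values. Every atom has the same truth value there as in $\mathcal M'$.

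*The remaining clauses hold with positive probability.* Fix such a clause $\forall\bar x\forall P\exists\bar z\exists T\,\theta$, a colouring $P'$ of $S'$, and values $\bar a$ for $\bar x$. Let $X$ be the set of non-constant entries of $\bar a$. Condition on the choices made for all subsets of $X$.

Call a tuple *old* if it is the value at $\bar a$ of a binding of $\theta$ that avoids $\bar z$. There is a copy $\Delta=\pi\tau h$ on $X$ that agrees with $\tau'$ on all old tuples:

- If $|X|\le1$, take the copy from (7). It agrees with $\tau'$ on its whole domain.
- If $|X|\ge2$ in case (I), take a copy that witnesses admissibility for $X$. By uniformity, old tuples have support $\emptyset$ or $X$.
- If $|X|=2$ in case (III), again take a copy that witnesses admissibility. The clause has no constants, so old tuples have support $X$ or have the form $(x,\dots,x)$.

Apply Lemma 5.3 to $P'$ and the range $U$ of $\Delta$, obtaining a colouring $P$ of $S$. In $\mathcal M$, apply the clause to $h(\bar a)$ and $P\circ\pi$. This gives witnesses $\bar e$ and $T$.

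Let $W$ be the $\pi$-image of the values of $\tau$ on tuples over $h(C\cup X)\cup\bar e$. Then $|W|\le m$. Let $\pi'$ be the permutation that Lemma 5.3 provides for $W$, and put $\pi''=\pi'\pi$. Each $t_i=(\mathit{free},\pi''\tau_{e_i})$ is a type.

Call a generator *fresh* if it is neither in $X$ nor an immediate subterm of an element of $X$. At most $r(n+1)$ generators are not fresh. Let $\bar g$ be a tuple of distinct fresh generators, with $g_i$ of type $t_i$. The set $X\cup\bar g$ has no equations beyond those of $X$. So extending $h$ by $g_i\mapsto e_i$ gives a shadow $h^+$. The map
$$\Delta^+=\pi''\circ\tau\circ h^+$$
is then a copy on $X\cup\bar g$. It extends $\Delta$, and it agrees with $\tau'$ on each singleton block $\{g_i\}$.

Consider the sets $Y\subseteq X\cup\bar g$ that meet $\bar g$ and have $|Y|\ge2$. On the block of each, $\Delta^+$ is admissible. This is immediate if $|Y|\ge3$ or in case (I). In case (II), we have $|X|\le1$, so $\Delta^+$ agrees with $\tau'$ on all singleton blocks. In case (III), it agrees with $\tau'$ on all tuples $(y,\dots,y)$ with $y\in Y$.

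These blocks contain at most $m$ tuples in total. So $\tau'$ agrees with $\Delta^+$ on all of them with probability at least $\varepsilon=|S'|^{-m}$. In that event, $\tau'$ agrees with $\Delta^+$ on every binding of $\theta$ at $(\bar a,\bar g)$. The permutation $\pi''$ preserves labels, and $P'\circ\pi''=P\circ\pi$ on the states involved. Hence $\theta$ holds in $\mathcal M'$, with witnesses $\bar g$ and $T\circ(\pi'')^{-1}$.

If $\bar z$ is empty, this event is certain. Otherwise, there are at least $\lfloor N/r\rfloor-n-1$ pairwise disjoint choices of $\bar g$. They involve disjoint sets of blocks, so their events are independent. Summing over clauses, colourings $P'$, and tuples $\bar a$, we get
$$\Pr[\mathcal M'\not\models\Theta]\ \le\ |\Theta|\cdot\kappa^{|S'|}\cdot(\nu N)^{r\,n^{r+1}}\cdot(1-\varepsilon)^{\lfloor N/r\rfloor-n-1}.$$
All parameters other than $N$, including $1/\varepsilon$, are elementary in $|\Theta|$. So the bound is below 1 for an elementary value of $N$, and some outcome is the required model. ∎

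### 5.2 Satisfiability procedure and classification

**Theorem 5.6 (Decidable Fragments).** Each of SL[$\mathcal D_1$], SL[1G + Un], SL[1G + $\mathcal D_2$], and SL[1G + $\mathcal D_3$] has the finite model property, and its satisfiability problem is decidable in elementary time.

*Proof.* We check the hypothesis of Theorem 4.7. Take a model of a formula $\Theta(d,\sigma)$ of $\mathcal A_\varphi$. By Lemma 4.6, this formula is a conjunction of local one-goal sentences and of existentially quantified conjunctions of clauses. Name the witnesses of the leading existential quantifiers by fresh constants and fresh free colourings.

For SL[$\mathcal D_1$], all remaining quantifiers are universal. Restrict the model to the values of the constants, one further action, and the states that these actions reach.

The other three fragments give cases (I), (II), and (III) of Theorem 5.1, respectively, because Lemma 4.6 preserves action quantifiers and bindings. That theorem gives a model of elementary size with no new labels, and hence with no new values of $P$. ∎

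**Theorem 5.7 (Prefix Classification).** For every $n\ge2$ and every prefix class $\mathcal P$, the following are equivalent.

1. Satisfiability for SL[$\mathcal P$] is decidable.
2. It is decidable in elementary time.
3. SL[$\mathcal P$] has the finite model property.
4. $\mathcal P$ includes none of $\{\forall\exists\forall\}$, $\{\forall\exists,\forall\forall\forall\}$, and $\{\exists\forall\forall,\forall\forall\exists\}$.
5. $\mathcal P$ is contained in $\mathcal D_1$, $\mathcal D_2$, or $\mathcal D_3$.

The same equivalence holds for the Boolean-goal sentences of SL[$\mathcal P$].

*Proof.* By Theorem 5.6, item 5 implies items 1–3. By Theorem 3.1, each of these implies item 4.

Assume item 4. If $\forall\exists\notin\mathcal P$, then $\mathcal P\subseteq\mathcal D_1$. Otherwise, $\mathcal P$ contains neither $\forall\exists\forall$ nor $\forall\forall\forall$. So all its words have the form $\exists^i\forall^j\exists^k$ with $j\le2$. If $\forall\forall\exists\notin\mathcal P$, then $j=2$ forces $k=0$, and $\mathcal P\subseteq\mathcal D_2$. Otherwise $\exists\forall\forall\notin\mathcal P$. Then $j=2$ forces $i=0$, and $\mathcal P\subseteq\mathcal D_3$. ∎

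**Theorem 5.8 (Extensions of SL[1G]).** For every $n\ge2$, satisfiability for SL[1G + $\mathcal P$] is decidable iff $\mathcal P\subseteq\mathcal D_2$ or $\mathcal P\subseteq\mathcal D_3$. The same condition characterizes the finite model property.

*Proof.* Sufficiency is part of Theorem 5.6. Suppose the condition fails. The preceding case analysis shows that $\mathcal P$ contains $\forall\exists\forall$, or $\forall\forall\forall$, or both $\exists\forall\forall$ and $\forall\forall\exists$. Theorem 3.1 applies in each case, since SL[1G] supplies the $\forall\exists$ sentences needed in the second. ∎

**Corollary 5.9 (Reasoning About Equilibria).** Extend SL[1G] with the operator (NE) of Example 2.3. Allow arbitrary negation, and allow all goals to be LTL formulas over sentences of the extended logic. For every number of agents, this logic has the finite model property and is decidable in elementary time. The same holds if positive occurrences of (RS) are also allowed.

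*Proof.* Push negations inward. One-goal sentences are closed under negation, and (NE), its negation, and (RS) are uniform. The result therefore lies in SL[1G + Un], and Theorem 5.6 applies. ∎
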